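\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\prog}[1]{\mathcal{#1}}
\newcommand{\inc}[1]{#1\mathrel{{+}{=}}1}
\newcommand{\dec}[1]{#1\mathrel{{-}{=}}1}
\newcommand{\tran}{\longrightarrow}
\newcommand{\Loop}{\textbf{loop}\ }
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Triple}{\mathrm{Triple}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\pfin}{p_{\mathrm{fin}}}

\title{One Catalyst Suffices in Membrane Computing}
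\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the power of catalytic P systems, a model of maximally parallel multiset rewriting, depends on the number of catalysts. Two catalysts have been known since 2005 to generate all recursively enumerable sets. With one catalyst the model was known to simulate vector addition systems with states (VASS), and its computational completeness was open. We prove that one catalyst is computationally complete, in a single membrane and without priorities or any other control mechanism. The number of catalysts is optimal. The proof uses triples, the device that eliminates zero tests in recent lower bounds for VASS reachability. No VASS can produce triples of every size, but we show that one parallel rewriting rule makes this possible.
\end{abstract}

\section{Introduction}

P systems, introduced by P\u{a}un~\cite{Paun00}, are a standard model of biologically inspired computation, in which a multiset of objects is rewritten in maximally parallel steps. Their \emph{catalytic} variant goes back to that first paper. Here each rule rewrites a single object, and objects interact only by competing for catalysts: some rules need a catalyst, which is never consumed but serves at most one rule per step. The basic question about this model is how many catalysts are needed for \emph{computational completeness}, that is, to generate every recursively enumerable set of vectors. Without catalysts one obtains only semilinear sets~\cite{Handbook}. P\u{a}un's completeness proof relied on priorities between rules. Sos\'{\i}k and Freund removed the priorities~\cite{SF03}, and in 2005 Freund, Kari, Oswald and Sos\'{\i}k brought the number of catalysts down to two~\cite{FKOS05}.

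The remaining case of \emph{one} catalyst is one of the best-known open problems of the area, and it has been approached from two sides. On one side, completeness has been obtained after strengthening the model. Freund and P\u{a}un achieved it with control mechanisms such as time-varying sets of rules~\cite{FP13}. Alhazov, Freund and Ivanov achieved it by giving priority to catalytic rules, and also by changing the notion of a maximal step~\cite{AFI21}. On the other side, restrictions are known to destroy completeness. Deterministic catalytic systems are not universal~\cite{IY06}, and \emph{purely catalytic} systems, in which every rule needs a catalyst, generate only semilinear sets when they have one catalyst~\cite{IDE04}.

For the unmodified model, the strongest result we know of is due to Freund and Sos\'{\i}k~\cite{FS15}. They showed that one catalyst can simulate partially blind register machines, which are vector addition systems with states (VASS) under another name. Since VASS reachability is decidable~\cite{Mayr81,Kosaraju82}, these machines are not computationally complete. To our knowledge, the following questions have thus remained open:
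\begin{description}
\item[$\mathsf{Q}_1$:] Is every recursively enumerable set generated by a system with one catalyst? Two catalysts are known to be enough.
\item[$\mathsf{Q}_2$:] Can one decide whether a system with one catalyst has a halting computation? The problem is known to be at least as hard as VASS reachability.
\item[$\mathsf{Q}_3$:] Are purely catalytic systems with two catalysts computationally complete? Three catalysts are known to be enough~\cite{FKOS05}.
\end{description}
We settle $\mathsf{Q}_1$ and $\mathsf{Q}_2$.

\paragraph{Systems with one catalyst.}
Our main result is stated for relations between inputs and outputs, so that it covers generation, acceptance and the computation of functions at once.

\begin{theorem}\label{thm:cat}
Every recursively enumerable relation $R\subseteq\N^k\times\N^\ell$ is computed by a catalytic P system with one membrane and one catalyst.
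\end{theorem}

The case $k=0$ answers $\mathsf{Q}_1$ positively. Taking $k=1$, $\ell=0$ and a non-recursive set $R$ answers $\mathsf{Q}_2$ negatively, even for a fixed set of rules:

\begin{corollary}
There is a system with one catalyst for which it is undecidable, given $n\in\N$, whether it has a halting computation on input $n$.
\end{corollary}

By the results recalled above, neither the catalyst nor nondeterminism can be dropped from Theorem~\ref{thm:cat}.

\paragraph{Counter programs with a source.}
The proofs of completeness cited above detect an empty register at the moment when it is tested. Ours does not. It follows the plan by which Czerwi\'nski, Jecker, Lasota, Leroux and Orlikowski prove lower bounds for VASS reachability~\cite{CJLLO23}. One first prepares a \emph{triple}, a valuation of three counters satisfying a nonlinear equation. Each zero test is then replaced by loops that keep the equation true if the test is correct, and break it irreparably otherwise, so a single check at the end validates all the tests. Triples originate in~\cite{CLLLM21}. We use them in the product form of~\cite{CLLLM21,Las22}, with a version of the zero-test gadget of~\cite{Las22,CJLLO23}.

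A triple pays for a limited number of tests. In~\cite{CJLLO23} it is prepared by an \emph{amplifier}, which makes this number very large, but still bounded. Some bound is unavoidable for VASS, as their reachability problem is decidable. We observe that the bound disappears if one counter, the \emph{source}, is added to another counter at every step.

\begin{theorem}\label{thm:source}
Every recursively enumerable relation $R\subseteq\N^k\times\N^\ell$ is computed by a counter program that has a source and no zero tests.
\end{theorem}

A source costs nothing in a P system: it is a rule of the form $s\to sc$, applied to all copies of $s$ in parallel. That such rules yield polynomial growth is classical in the theory of L systems~\cite{RS80}. The work lies in making a single catalyst control the number of copies of $s$ exactly.

\paragraph{Purely catalytic systems.}
Systems with $j$ catalysts are often considered together with purely catalytic systems with $j+1$ catalysts, because in the known constructions an extra catalyst can take over the rules that need none. This does not apply to our construction, which rewrites unboundedly many objects in one step. We leave $\mathsf{Q}_3$ open, and expect its answer to be different.

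\begin{conjecture}
Purely catalytic P systems with two catalysts are not computationally complete.
\end{conjecture}

\section{Preliminaries}

\paragraph{Catalytic P systems.}
We write finite multisets as words, and $\varepsilon$ for the empty multiset. We only need systems with one membrane and one catalyst, which we denote by $\kappa$. Such a \emph{system} $\Pi$ consists of a finite set $O$ of \emph{objects} with $\kappa\notin O$, an initial multiset over $O$, a list of $k$ \emph{input objects}, a list of $\ell$ \emph{output objects}, and finitely many rules of two kinds:
\[
o\to w \quad\text{(\emph{non-cooperative})},\qquad\qquad
\kappa o\to\kappa w \quad\text{(\emph{catalytic})},
\]
where $o\in O$ and $w$ is a multiset over $O$.

A \emph{configuration} is a multiset over $O$. It is accompanied by one copy of $\kappa$, which we do not write. A \emph{step} chooses a nonempty multiset of rules whose left-hand sides are available simultaneously, and to which no further rule can be added without losing this property. It replaces these left-hand sides by the corresponding right-hand sides. This is the usual maximally parallel mode~\cite{Handbook}. A configuration is \emph{halting} if no rule applies to it, and a \emph{halting computation} is a finite sequence of steps that ends in a halting configuration.

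The initial configuration for an input $u\in\N^k$ is the initial multiset together with $u_i$ copies of the $i$th input object, for every $i$. The relation \emph{computed} by $\Pi$ contains $(u,v)$ if some halting computation from this configuration ends with exactly $v_j$ copies of the $j$th output object, for every $j$. This relation is clearly recursively enumerable.

\paragraph{Active and passive objects.}
An object is \emph{active} if it has a non-cooperative rule. It is \emph{passive} if it has a catalytic rule and is not active. A choice of rules can be extended exactly when it leaves unused an occurrence of an active object, or leaves unused both the catalyst and an occurrence of an object with a catalytic rule. This gives the description of steps that we use throughout.

\begin{fact}\label{fact:step}
The steps from a non-halting configuration are exactly the following. The catalyst either \emph{takes} one occurrence of an object and rewrites it by a catalytic rule, or stays \emph{idle}. It may stay idle only if no passive object is present. Every occurrence of an active object that is not taken is rewritten by a non-cooperative rule. All other occurrences are kept.
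\end{fact}

\begin{example}\label{ex:trap}
Suppose that the only rules for the objects $d$ and $\#$ are
\[
\kappa d\to\kappa,\qquad d\to\#,\qquad \#\to\#.
\]
The \emph{trap} $\#$ never disappears and can always be rewritten, so it does not occur in any halting computation. A copy of $d$ becomes a trap unless the catalyst takes it at once. Hence, along a halting computation, no configuration contains two copies of $d$, and whenever $d$ is present the catalyst takes it in the next step. This is a standard way of keeping a catalyst busy~\cite{FKOS05}.
\end{example}

\subsection{Counter programs}

A \emph{counter program} (or \emph{program}) has finitely many counters ranging over $\N$, divided into \emph{input}, \emph{work} and \emph{output} counters. It has finitely many states, including an initial state $\pin$ and a final state $\pfin$, and finitely many \emph{instructions}. An instruction leads from a state other than $\pfin$ to a state, and is of one of two types:
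\begin{itemize}
\item an \emph{update} decrements at most one counter by one, and then increments by one each counter of a given set; the decremented counter is not an output counter, and it has to be positive;
\item a \emph{zero test} of a work counter changes no counter, and can be executed only if that counter is $0$.
\end{itemize}
A program is \emph{elementary} if each of its updates involves at most one counter.

\paragraph{Conventions.}
The update that does nothing is called \textbf{skip}. We write $\inc{\vr x}$ and $\dec{\vr x}$ for an increment and a decrement, and $\vr x\tran\vr y$ for the update that decrements $\vr x$ and increments $\vr y$. Commas join the parts of one update. Semicolons and new lines denote composition, which identifies the final state of a program with the initial state of the next one. The program $\Loop\prog P$ has a new initial state $q$, a copy of $\prog P$ leading from $q$ back to $q$, and one \textbf{skip} leading from $q$ to a new final state.

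\paragraph{Runs.}
A \emph{run} is a finite sequence of consecutively executed instructions, and its \emph{length} is their number. It is \emph{complete} if it leads from $\pin$ to $\pfin$. A complete run is \emph{zeroing} if it ends with all input and work counters equal to $0$. A zeroing run is \emph{accepting} if it starts with all work and output counters equal to $0$. The \emph{input} of a run is the initial value of the input counters, and its \emph{output} is the final value of the output counters. A program \emph{computes} the set of pairs (input, output) of its accepting runs.

\begin{fact}[Minsky~\cite{Minsky67}]\label{fact:minsky}
Every recursively enumerable relation $R\subseteq\N^k\times\N^\ell$ is computed by an elementary program with at least one work counter.
\end{fact}

In its usual form, Minsky's theorem provides a register machine that halts from the initial values $(u,v)$ exactly when $(u,v)\in R$. Use its registers as work counters. Precede it with loops that move the input into the registers, and loops that guess $v$ in both the registers and the output counters. Follow it with loops that empty the registers. In an accepting run the input is moved entirely, since the input counters end at $0$. This gives Fact~\ref{fact:minsky}, which is the only external result used in our proofs.

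\paragraph{Sources.}
A \emph{program with a source} has no zero tests, and has two distinguished work counters, the \emph{source} $\vr s$ and the \emph{sink} $\vr c$. Every update, including \textbf{skip}, is executed in three stages:
\begin{enumerate}
\item its decrement, if any, is performed;
\item the current value of $\vr s$ is added to $\vr c$;
\item its increments are performed.
\end{enumerate}
Thus the second stage cannot be switched off, except by emptying $\vr s$. Runs and the computed relation are defined as before.

\section{Main results and structure of the paper}

We pass from elementary programs to P systems in three steps. The first trades the zero tests for a triple in the initial valuation. The second produces that triple by means of a source. The third implements a program with a source using one catalyst. Here we state one lemma for each step and derive both theorems. The lemmas are proved in Sections~\ref{sec:zero}, \ref{sec:gen} and~\ref{sec:cat}.

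\paragraph{Triples.}
Fix three work counters $\vr a,\vr b,\vr c$. For $A,B\in\N$ and an input $u$, let $\Triple(A,B,u)$ be the valuation with
\[
\vr a=A,\qquad \vr b=B,\qquad \vr c=A\cdot B,
\]
with $u$ on the input counters, and with $0$ on all other counters. The number $A$ will bound the sum of the simulated work counters, and $B$ will be twice the number of zero tests.

\begin{lemma}\label{lem:zero}
Let $\prog P$ be an elementary program with at least one work counter. There is a program $\prog P'$ without zero tests, having the counters of $\prog P$ and three new work counters $\vr a,\vr b,\vr c$, such that:
\begin{enumerate}
\item if $\prog P'$ has a zeroing run from some $\Triple(A,B,u)$ with output $v$, then $\prog P$ has an accepting run with input $u$ and output $v$;
\item if $\prog P$ has an accepting run of length $T$ with input $u$ and output $v$, then $\prog P'$ has a zeroing run of length $O((T+1)^2)$ from $\Triple(T,2T+2,u)$ with output $v$.
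\end{enumerate}
\end{lemma}

\paragraph{Generators.}
The place of the amplifiers of~\cite{CJLLO23} is taken by one fixed program, which generates triples with arbitrarily large $A$ and $B$.

\begin{lemma}\label{lem:gen}
There is a program $\prog G$ with source $\vr s$, sink $\vr c$ and two further work counters $\vr a,\vr b$ with the following property. The complete runs of $\prog G$ that start with all four counters equal to $0$ and end with $\vr s=0$ end exactly in the valuations
\[
\vr a=A,\qquad \vr b=B,\qquad \vr c=A\cdot B,\qquad\text{where } 0\le A<B.
\]
The run ending in such a valuation has length $A+B+3$.
\end{lemma}

\paragraph{The catalyst.}
The last lemma extends the simulation of VASS in~\cite{FS15} to programs with a source. Its proof is self-contained.

\begin{lemma}\label{lem:cat}
For every program $\prog Q$ with a source there is a system $\Pi$ with one catalyst that computes the same relation. For some constant $L$, every accepting run of $\prog Q$ of length $T$ yields a halting computation of $\Pi$ with $LT+1$ steps and the same input and output. Every halting computation of $\Pi$ from an initial configuration ends with output objects only.
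\end{lemma}

\paragraph{Proof of the main theorems.}
Let $R$ be recursively enumerable. Take an elementary program $\prog P$ that computes $R$ (Fact~\ref{fact:minsky}), and the program $\prog P'$ given by Lemma~\ref{lem:zero}. Let $\vr s$ be a new work counter, and consider the composition
\[
\prog P''\ =\ \prog G\,;\ \prog P'
\]
as a program with source $\vr s$ and sink $\vr c$. We show that $\prog P''$ computes $R$.

Consider an accepting run of $\prog P''$ with input $u$ and output $v$. No instruction of $\prog P'$ changes $\vr s$, and $\vr s$ is $0$ at the end, so $\vr s$ is already $0$ when the run leaves $\prog G$. This has two consequences. First, by Lemma~\ref{lem:gen}, the run leaves $\prog G$ with a valuation $\Triple(A,B,u)$. Second, the source adds nothing to $\vr c$ from then on, so the rest of the run is a zeroing run of $\prog P'$ in the ordinary sense. Lemma~\ref{lem:zero} gives $(u,v)\in R$.

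Conversely, let $(u,v)\in R$ be witnessed by an accepting run of $\prog P$ of length $T$. As $T<2T+2$, the program $\prog G$ can end in $\Triple(T,2T+2,u)$, with $\vr s=0$. The run given by Lemma~\ref{lem:zero} extends this to an accepting run of $\prog P''$ with output $v$.

This proves Theorem~\ref{thm:source}. Applying Lemma~\ref{lem:cat} to $\prog P''$ proves Theorem~\ref{thm:cat}. The bounds in the three lemmas also show that the slowdown is only quadratic: for fixed $\prog P$, a run of length $T$ is simulated in $O((T+1)^2)$ steps. \qed

\begin{remark}
The literature uses several conventions for reading off the result of a P system. In our systems the output objects have no rules, and nothing else remains at the end apart from the catalyst. Theorem~\ref{thm:cat} therefore also holds if output objects are sent to the environment, or to an inner output membrane, when they are produced.
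\end{remark}

\section{Trading zero tests for a triple}\label{sec:zero}

In this section we prove Lemma~\ref{lem:zero}.

\medskip
Let $\vr x_1,\dots,\vr x_m$ be the work counters of $\prog P$, where $m\ge1$. The \emph{mass} of a valuation is the sum $\vr a+\vr x_1+\dots+\vr x_m$. To test a counter $\vr x_i$, put $\vr z_0=\vr x_i$ and list the other $m$ counters among $\vr a,\vr x_1,\dots,\vr x_m$ as $\vr z_1,\dots,\vr z_m$. The gadget below tries to shift the whole mass one place down this list, and then back. It pays one unit of $\vr c$ for each unit moved.

\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{\underline{\textbf{Program} $\Zero(\vr x_i)$\textbf{:}}}\\[3pt]
$\dec{\vr b}$;\quad $\dec{\vr b}$ & \\[3pt]
$\Loop(\vr z_1\tran\vr z_0;\ \dec{\vr c})$ & \\
\qquad$\vdots$ & (downward sweep)\\
$\Loop(\vr z_m\tran\vr z_{m-1};\ \dec{\vr c})$ & \\[3pt]
$\Loop(\vr z_{m-1}\tran\vr z_m;\ \dec{\vr c})$ & \\
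\qquad$\vdots$ & (upward sweep)\\
$\Loop(\vr z_0\tran\vr z_1;\ \dec{\vr c})$ &
\end{tabular}
\end{center}

\noindent
Every instruction of the gadget preserves the mass. As in~\cite{CJLLO23}, we analyse the gadget through an invariant that can fail in only one direction. For valuations of mass $A$ it reads:
\begin{align*}
&\textsc{Invariant:} && \vr c=A\cdot\vr b;\\
&\textsc{Broken invariant:} && \vr c>A\cdot\vr b.
\end{align*}

\begin{lemma}\label{lem:gadget}
Consider valuations of mass $A$.
\begin{enumerate}
\item No complete run of $\Zero(\vr x_i)$ decreases $\vr c-A\cdot\vr b$. A complete run that preserves this quantity starts with $\vr x_i=0$ and restores the values of $\vr a,\vr x_1,\dots,\vr x_m$.
\item If the invariant holds, $\vr b\ge2$ and $\vr x_i=0$, then $\Zero(\vr x_i)$ has a complete run of length $4A+2m+2$ that maintains the invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
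Fix a complete run. Let $n_j$ be the value of $\vr z_j$ at its start, and $n'_j$ the value between the two sweeps. Both families of values sum to $A$.
\begin{description}
\item[Downward sweep:] The counter $\vr z_j$ is untouched before the loop that moves it to $\vr z_{j-1}$, so this loop is iterated at most $n_j$ times. The sweep thus decreases $\vr c$ by at most $A-n_0$. It decreases $\vr c$ by $A$ exactly when $n_0=0$ and each loop is iterated the maximal number of times. In that case $n'_{j-1}=n_j$ for $1\le j\le m$, and $n'_m=0$.
\item[Upward sweep:] During this sweep $\vr z_{j-1}$ is untouched before the loop that moves it to $\vr z_j$, so this loop is iterated at most $n'_{j-1}$ times. The sweep thus decreases $\vr c$ by at most $A-n'_m$. It decreases $\vr c$ by $A$ exactly when $n'_m=0$ and each loop is iterated the maximal number of times. In that case it ends with $\vr z_j=n'_{j-1}$ for $1\le j\le m$, and $\vr z_0=0$.
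\end{description}
The run decreases $A\cdot\vr b$ by exactly $2A$, and $\vr c$ by at most $2A$. If $\vr c$ decreases by exactly $2A$, then both sweeps attain their bounds, so $n_0=0$ and every $\vr z_j$ ends with the value $n_j$. This proves the first item.

Under the assumptions of the second item we have $\vr c\ge2A$, so all loops can be iterated the maximal number of times. The resulting run consists of two decrements of $\vr b$, of $2A$ iterations with two instructions each, and of $2m$ exits from loops.
\end{proof}

Let $\prog P^\circ$ be obtained from $\prog P$ by the following replacements:
\begin{itemize}
\item $\inc{\vr x_i}$ becomes $\vr a\tran\vr x_i$, and $\dec{\vr x_i}$ becomes $\vr x_i\tran\vr a$;
\item a zero test of $\vr x_i$ leading from $p$ to $p'$ becomes a fresh copy of $\Zero(\vr x_i)$ leading from $p$ to $p'$.
\end{itemize}
All other instructions are kept. We define
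\[
\prog P'\ =\ \prog P^\circ\,;\quad \Loop\Zero(\vr x_1)\,;\quad \Loop\dec{\vr a}.
\]
The first of the two final loops spends the tests that $\prog P^\circ$ has not used. The mass is constant until the last loop, and only the copies of the gadget change $\vr b$ and $\vr c$.

For the first item of Lemma~\ref{lem:zero}, take a zeroing run of $\prog P'$ from $\Triple(A,B,u)$ with output $v$. The quantity $\vr c-A\cdot\vr b$ is $0$ at the start and at the end of this run. By Lemma~\ref{lem:gadget} no call to the gadget decreases it, so every call preserves it. Hence every call finds its tested counter equal to $0$, and leaves $\vr x_1,\dots,\vr x_m$ unchanged. In the part of the run inside $\prog P^\circ$, replace each call by the corresponding zero test, and forget $\vr a,\vr b,\vr c$. The result is a complete run of $\prog P$ with input $u$, which starts with all work and output counters equal to $0$. The two final loops of $\prog P'$ leave the values of the counters of $\prog P$ unchanged, so this run is accepting and has output $v$.

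For the second item, take an accepting run of $\prog P$ of length $T$. Since $\prog P$ is elementary, the sum of its work counters never exceeds $T$ along this run, and the number $Z$ of zero tests is at most $T$. We follow the run in $\prog P^\circ$, starting from $\Triple(T,2T+2,u)$. The counter $\vr a$ is positive whenever it has to be decremented, and each zero test is simulated by the second item of Lemma~\ref{lem:gadget}. We leave $\prog P^\circ$ with $\vr x_1=\dots=\vr x_m=0$, with $\vr b=2(T+1-Z)$, and with the invariant holding. Then $T+1-Z$ further calls to $\Zero(\vr x_1)$ bring $\vr b$ and $\vr c$ to $0$, and the last loop empties $\vr a$. The run makes $T+1$ calls, each of length $4T+2m+2$, and executes at most $2T+2$ other instructions. This completes the proof of Lemma~\ref{lem:zero}. \qed

\section{Generators defined by counter programs with a source}\label{sec:gen}

In this section we prove Lemma~\ref{lem:gen}.

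\medskip
The generator raises the source, holds it for a while, and lowers it again. Meanwhile the sink records the area under the graph of the source, and this area is a product.

\begin{center}
\begin{tabular}{rl}
\multicolumn{2}{l}{\underline{\textbf{Program} $\prog G$\textbf{:}}}\\[3pt]
1: & $\Loop(\inc{\vr s},\ \inc{\vr a},\ \inc{\vr b})$\\
2: & $\Loop\inc{\vr b}$\\
3: & $\Loop\dec{\vr s}$\\
4: & $\inc{\vr b}$
\end{tabular}
\end{center}

\noindent
Each loop body is a single update, and each loop is left by one \textbf{skip}. Consider a complete run from the zero valuation that iterates line~1 exactly $A$ times and line~2 exactly $H$ times. It ends with $\vr s=0$ if and only if it iterates line~3 exactly $A$ times, and such a run exists for all $A,H\in\N$. Recall that the source is read after the decrement of an update and before its increments. The amounts added to $\vr c$ along such a run are therefore:
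\begin{center}
\begin{tabular}{l|l}
instructions & added to $\vr c$\\\hline
iterations of line 1 & $0+1+\dots+(A-1)$\\
exit from line 1 & $A$\\
iterations of line 2 & $H\cdot A$\\
exit from line 2 & $A$\\
iterations of line 3 & $(A-1)+\dots+1+0$\\
exit from line 3, and line 4 & $0$
\end{tabular}
\end{center}
The run ends with
\[
\vr a=A,\qquad \vr b=A+H+1,\qquad \vr c=A(A-1)+A(H+2)=A(A+H+1).
\]
The value $B=A+H+1$ ranges over all integers greater than $A$, and the length of the run is $2A+H+4=A+B+3$. This proves Lemma~\ref{lem:gen}. \qed

\begin{remark}
The triples of~\cite{CJLLO23} have the form $(A,B,A(4^B-1))$, and it is tempting to produce them with a rule $g\to gggg$. Such a rule multiplies exactly, but a catalyst that takes one object per step cannot stop it. The population of a source does not grow by itself, so it can be removed one object at a time. This is why we use triples in product form.
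\end{remark}

\section{Counter programs with a source simulated by one catalyst}\label{sec:cat}

In this section we prove Lemma~\ref{lem:cat}.

\medskip
The value of a counter is represented by a number of objects. These objects carry a clock and are rewritten at every step, so they can act as a source. The clock also reserves for each counter one moment at which the catalyst may take one of its objects; clocked register objects are used for this purpose in~\cite{AFI21} too.

It remains to ensure that the catalyst takes a counter object exactly when the program asks for a decrement. This has to include the time after the program has finished, since otherwise the catalyst could erase counters that should have been $0$. We achieve both directions with one device, the \emph{probe} $ef$. The object $e$ is passive, and the catalyst turns it into $d$. The object $f$ turns into $d$ by itself. So a probe produces two copies of $d$ at once, which is fatal, unless the catalyst finds something other than $e$ to take. The program asks for a decrement by emitting a probe, which only a counter object can rescue. Taking a counter object emits a second probe, which only the $d$ left by the first probe can rescue.

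\subsection{Construction of the system $\Pi$}

Let $\vr y_1,\dots,\vr y_n$ be the input and work counters of $\prog Q$; they include $\vr s$ and $\vr c$. Put
\[
L=7n+1,\qquad\qquad \sigma_i=7i-6\quad(1\le i\le n).
\]
The objects of $\Pi$ are:
\begin{itemize}
\item the \emph{counter objects} $[\vr y_i,j]$, for $1\le i\le n$ and $0\le j<L$;
\item the \emph{control objects}, namely the states of $\prog Q$ and the objects $[\tau,j]$, for every instruction $\tau$ and $1\le j<L$;
\item one output object for each output counter, denoted by the same symbol;
\item the objects $d$, $e$, $f$ and $\#$.
\end{itemize}
For an instruction $\tau$, let $w_{\tau,j}=ef$ if $j=\sigma_i$ and $\tau$ decrements $\vr y_i$, and let $w_{\tau,j}=\varepsilon$ otherwise. Let $\mathrm{inc}(\tau)$ consist of one object $[\vr y_i,0]$ for each $\vr y_i$ that $\tau$ increments, and one output object for each output counter that $\tau$ increments.

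The \emph{clock rules} are
\begin{align*}
[\vr y_i,j]&\to[\vr y_i,j+1] && (0\le j<L-1),\\
[\vr y_i,L-1]&\to[\vr y_i,0] && (\vr y_i\ne\vr s),\\
[\vr s,L-1]&\to[\vr s,0]\,[\vr c,0].
\end{align*}
The \emph{control rules} for an instruction $\tau$ leading from $p$ to $p'$ are
\begin{align*}
p&\to[\tau,1]\,w_{\tau,1},\\
[\tau,j]&\to[\tau,j+1]\,w_{\tau,j+1} && (1\le j<L-1),\\
[\tau,L-1]&\to p'\,\mathrm{inc}(\tau).
\end{align*}
We add the rule $\pfin\to\varepsilon$, and the rule $p\to\#$ for every state $p\ne\pfin$, so that all states are active. The remaining rules are
\begin{align*}
\kappa\,[\vr y_i,\sigma_i]&\to\kappa\,ef\quad(1\le i\le n), & \kappa e&\to\kappa d, & \kappa d&\to\kappa,\\
f&\to d, & d&\to\#, & \#&\to\#.
\end{align*}
Output objects have no rules, $e$ is passive, and all other objects are active. Example~\ref{ex:trap} applies to $d$ and $\#$.

A state $p$ and a valuation $\nu$ of $\prog Q$ are encoded by the configuration $\enc{p,\nu}$ that consists of $p$, of $\nu(\vr y_i)$ copies of $[\vr y_i,0]$ for each $i$, and of $\nu(\vr o)$ copies of each output object $\vr o$. The initial multiset of $\Pi$ is $\pin$, and its input objects are the objects $[\vr y,0]$ for the input counters $\vr y$. Thus the initial configuration for an input $u$ encodes the start of an accepting run with input $u$.

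\subsection{Correctness of the system $\Pi$}

A configuration is \emph{at position $j$} if it contains no trap, all its counter objects have second component $j$, and it contains at most one control object, which is a state if $j=0$ and has second component $j$ otherwise. A step from position $j$ either produces a trap or leads to position $j+1$ modulo $L$. The \emph{signal} of a configuration is its restriction to the objects $d,e,f$.

The seven steps taken from the positions $\sigma_i,\dots,\sigma_i+6$ form the \emph{$i$th slot}. A \emph{round} consists of the step from position $0$ followed by the $n$ slots, so it has $L$ steps. The rules have two properties that we use repeatedly:
\begin{itemize}
\item the catalyst can take a counter object only at a position $\sigma_i$, and then only $[\vr y_i,\sigma_i]$;
\item a control rule adds to the signal only in a step that arrives at a position $\sigma_i$.
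\end{itemize}

\begin{lemma}\label{lem:slot}
Suppose that a halting computation visits a non-halting configuration at position $\sigma_i$ whose signal is $\varepsilon$ or $ef$. Then it continues through the whole $i$th slot, as follows.
\begin{enumerate}
\item If the signal is $\varepsilon$, the catalyst is idle throughout the slot.
\item If the signal is $ef$, the catalyst takes a copy of $[\vr y_i,\sigma_i]$ in the first step of the slot, and no counter object in the other six steps.
\end{enumerate}
In both cases, the signal after the slot consists only of what a control rule adds in its last step. Conversely, from any non-halting configuration at position $\sigma_i$ with signal $\varepsilon$, or with signal $ef$ and a copy of $[\vr y_i,\sigma_i]$, these seven steps can be performed without producing a trap.
\end{lemma}

\begin{proof}
Suppose first that the signal is $\varepsilon$. If the catalyst takes $[\vr y_i,\sigma_i]$, the signal at position $\sigma_i+1$ is $ef$. There the catalyst cannot stay idle, because $e$ is passive, and $e$ is the only object that it can take. In the same step $f$ becomes $d$. The next configuration then contains two copies of $d$, which is impossible in a halting computation. So the catalyst is idle in the first step, and no catalytic rule applies in the next six. The configuration is non-halting, so it contains a counter object or a control object. Such an object persists through the slot, and the computation does not halt inside it.

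Suppose now that the signal is $ef$. The catalyst cannot stay idle. If it takes $e$, then the next configuration again contains two copies of $d$. So $[\vr y_i,\sigma_i]$ is present and the catalyst takes it. The old $e$ is kept, the old $f$ becomes $d$, and a new probe appears. The remaining steps are forced. Whenever $d$ is present the catalyst has to take it, by Example~\ref{ex:trap}. When $d$ is absent and $e$ is present it has to take $e$, by Fact~\ref{fact:step}. The slot therefore runs as follows:
\[
\begin{array}{l|ccccccc}
\text{position} & \sigma_i & \sigma_i+1 & \sigma_i+2 & \sigma_i+3 & \sigma_i+4 & \sigma_i+5 & \sigma_i+6\\\hline
\text{signal} & ef & deef & dee & ee & de & e & d\\
\text{object taken} & [\vr y_i,\sigma_i] & d & d & e & d & e & d
\end{array}
\]
The last step removes the last object of this signal.

For the converse, all the steps just described are legal by Fact~\ref{fact:step}. In the first case the catalyst may stay idle since no $e$ is present. No state is present during a slot, and every $d$ is taken at once, so no trap is produced.
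\end{proof}

\begin{lemma}\label{lem:round}
Let $p\ne\pfin$. Every halting computation from $\enc{p,\nu}$ reaches after $L$ steps a configuration $\enc{p',\nu'}$ such that some instruction of $\prog Q$ leads from $(p,\nu)$ to $(p',\nu')$. Conversely, whenever an instruction leads from $(p,\nu)$ to $(p',\nu')$, the system can pass from $\enc{p,\nu}$ to $\enc{p',\nu'}$ in $L$ steps.
\end{lemma}

\begin{proof}
No catalytic rule applies to $\enc{p,\nu}$. In a halting computation the active object $p$ is not rewritten to a trap, so the first step rewrites it to $[\tau,1]\,w_{\tau,1}$ for some instruction $\tau$ leaving $p$. A control object is then present until the end of the round, so no configuration of the round is halting.

By Lemma~\ref{lem:slot} and induction on $i$, the signal at position $\sigma_i$ is $w_{\tau,\sigma_i}$. Hence the $i$th slot removes one object of $\vr y_i$ if $\tau$ decrements $\vr y_i$, and removes no counter object otherwise. In particular the counter that $\tau$ decrements, if any, is positive in $\nu$. This is the first stage of executing $\tau$.

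The last step of the round is taken from position $L-1=\sigma_n+6$, after any such removal. It returns all counter objects to position $0$, and adds one copy of $[\vr c,0]$ for each remaining object of $\vr s$. This is the second stage. It also replaces $[\tau,L-1]$ by the target state of $\tau$ and by $\mathrm{inc}(\tau)$. This is the third stage. The signal is now empty, so the configuration encodes the result of executing $\tau$ from $(p,\nu)$.

Conversely, if $\tau$ can be executed from $(p,\nu)$, choose its control rule in the first step. The converse part of Lemma~\ref{lem:slot} provides each of the $n$ slots, and the same calculation gives the resulting configuration.
\end{proof}

\begin{lemma}\label{lem:final}
There is a halting computation from $\enc{\pfin,\nu}$ if and only if $\nu(\vr y_i)=0$ for all $i$. In that case it is unique, has one step, and ends with exactly the output objects of $\enc{\pfin,\nu}$.
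\end{lemma}

\begin{proof}
The first step erases $\pfin$ and advances the clocks. If there are no counter objects, only output objects remain and the configuration is halting.

Otherwise, suppose that the computation is halting. No control object ever appears again, and the signal at position $\sigma_1$ is empty. By the first item of Lemma~\ref{lem:slot} and induction, the catalyst is idle in every later slot and the signal stays empty. No catalytic rule applies at position $0$ either. Thus counter objects are rewritten only by clock rules, which never erase them. Every later configuration therefore contains an active object and is not halting, a contradiction.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:cat}. By Lemmas~\ref{lem:round} and~\ref{lem:final}, an accepting run of $\prog Q$ of length $T$ yields a halting computation with $LT+1$ steps and the same input and output.

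Conversely, take a halting computation from the initial configuration for an input $u$. By Lemma~\ref{lem:round} it follows a run of $\prog Q$ with input $u$, one instruction per round, for as long as the state is not final. Since the computation is finite, it reaches some configuration $\enc{\pfin,\nu}$. By Lemma~\ref{lem:final}, all input and work counters are $0$ in $\nu$, so the run is accepting. By the same lemma, the computation ends with the output of this run and with no other objects. \qed

\end{document}
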